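\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[svgnames]{xcolor}
\usepackage{marginnote}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newlist{steps}{enumerate}{2}
\setlist[steps,1]{label={\footnotesize(\arabic*.)},ref=\arabic*,nosep}
\setlist[steps,2]{label={\footnotesize(\alph*)},ref=\alph*,nosep}
\newenvironment{summary}{\par\smallskip\noindent\footnotesize Summary.\ }{\par}
\newenvironment{aside}{\begin{quote}\footnotesize[[\ignorespaces}{\unskip]]\end{quote}}
\newcommand{\note}[1]{\marginnote{\normalfont\small\color{RoyalBlue}#1}}

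\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\supp}{supp}

\title{On trivial sums of strongly summable ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a strongly summable ultrafilter on
$\N$ is a sum of two nonprincipal ultrafilters only if both are translates of
it. This includes a theorem of P.~Krautzberger. The proof uses neither
specialness nor sparseness.
\end{abstract}

\section*{Introduction}

Strongly summable ultrafilters go back to \cite{Hin72}. Their existence cannot
be proved in \textsl{ZFC} \cite{BH87}, but where they exist they are unusually
rigid idempotents of $\beta\N$. Any idempotent $p$ has the decompositions
$p=(-k+p)+(k+p)$ with $k\in\Z$. For a restricted class of strongly summable
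ultrafilters, N.~Hindman and D.~Strauss \cite{HS95} showed that there are no
others with nonprincipal summands. P.~Krautzberger \cite{Kra10} extended this to
all strongly summable ultrafilters with disjoint support relative to a divisible
sequence, and asked whether any hypothesis is needed.

It is now known that none is. The route recorded in \cite{FB13,FB16} has three
stages. First, a parity argument shows that union ultrafilters are
\emph{special} (\cite[Section~3]{Kra10}, cf.~\cite[Theorem~2.6]{HSS12}). From
this one deduces that strongly summable ultrafilters on $\N$ are \emph{sparse}
\cite[Theorem~3.2]{HSS12}. Finally, one applies a theorem of N.~Hindman,
I.~Protasov and D.~Strauss on sparse ultrafilters on subgroups of the circle
\cite[Theorem~4.5]{HPS98}. The result was extended to many abelian groups by
N.~Hindman, J.~Stepr\=ans and D.~Strauss \cite[Theorem~4.8]{HSS12} and, building
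on this, to all of them by D.~Fern\'andez Bret\'on \cite{FB16}.

This note proves the theorem for $\beta\N$ directly from the definitions. The
point is that the first two stages can be omitted. If $q+r=p$, the configuration
that specialness serves to exclude would put a set that is bounded above into
$q$, and a nonprincipal ultrafilter on $\N$ contains no such set. To my knowledge
this observation is new. The rest of the proof identifies $q$ and $r$
simultaneously, so it needs neither the strong right maximality of $p$ nor the
analysis of carrying in \cite{Kra10}.

Section~\ref{sec:growth} reproves two standard lemmas and Section~\ref{sec:main}
contains the argument. Section~\ref{sec:Z} is a supplement on which nothing else
depends. The layout of the proofs in levels is taken from \cite{Kra10}.

\section{Preliminaries}

We write $\omega=\{0,1,2,\dots\}$ and $\N=\omega\setminus\{0\}$, and identify
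the ultrafilters on $\N$ with the ultrafilters on $\Z$ that contain $\N$. For
$k\in\Z$, the \emph{translate} $k+q$ is the image of $q$ under $n\mapsto k+n$.
A statement holds for \emph{$r$-almost all} $z$ if it holds on a member of $r$.
For $q,r\in\beta\N$ and $A\subseteq\N$, addition is defined by
\[
A\in q+r\iff A^{-r}\in q,\quad\text{where }
A^{-r}:=\{a\in\N\mid a+z\in A\text{ for $r$-almost all }z\}.
\]

For a sequence $\x=(x_i)_{i\in\omega}$ in $\N$ and a finite set
$F\subseteq\omega$ put $\x(F):=\sum_{i\in F}x_i$, so that $\x(\emptyset)=0$. Let
$FS(\x)$ be the set of all $\x(F)$ with $F\neq\emptyset$, and let
$FS^0(\x):=FS(\x)\cup\{0\}$. A sequence $\y$ is a \emph{condensation} of $\x$,
written $\y\sqsubseteq\x$, if $FS(\y)\subseteq FS(\x)$.

\begin{Definition}
An ultrafilter $p\in\beta\N$ is \emph{strongly summable} if for each $A\in p$
there is a sequence $\x$ with $FS(\x)\subseteq A$ and $FS(\x)\in p$.
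\end{Definition}

\section{Sufficient growth and supports}\label{sec:growth}

The material of this section is standard, see \cite{BH87} and
\cite[Chapter~12]{HS98}. As in \cite{Kra10}, a sequence $\x$ has
\emph{sufficient growth} if $x_n>4\sum_{i<n}x_i$ for all $n$.

\begin{Lemma}\label{lem:growth}
Every strongly summable ultrafilter $p$ contains a set $FS(\x)$ such that $\x$
has sufficient growth.
\end{Lemma}

\begin{proof}\leavevmode
\begin{steps}
\item Choose $FS(\x)\in p$ on which $\ell(n):=\lfloor\log_2 n\rfloor$ is
constant modulo $4$.
\item The values $\ell(x_i)$ are pairwise distinct, because
$\ell(x_i)=\ell(x_j)$ implies $\ell(x_i+x_j)=\ell(x_i)+1$.
\item After reordering we therefore have $\ell(x_{n+1})\geq\ell(x_n)+4$. Hence
$x_{n+1}>8x_n$ and $\sum_{i<n}x_i<x_n/7$ for all $n$.\qedhere
\end{steps}
\end{proof}

\begin{Lemma}\label{lem:supp}
Let $\x$ have sufficient growth and let $u,v\in FS^0(\x)$.\note{Supports}
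\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There is exactly one finite set $F$ with $u=\x(F)$. We call it $\supp(u)$.
\item If $i\in\supp(u)\mathbin{\triangle}\supp(v)$, then $x_i<2|u-v|$.
\item If $u+v\in FS^0(\x)$, then $\supp(u)\cap\supp(v)=\emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}\leavevmode
\begin{steps}
\item If $c_0,\dots,c_n\in\{0,\pm1,\pm2\}$ and $c_n\neq0$, then
\[
\Bigl|\sum_{i\leq n}c_ix_i\Bigr|\geq x_n-2\sum_{i<n}x_i>\frac{x_n}{2}.
\]
\item For finite sets $F\neq G$, the coefficients $1_F-1_G$ give
$2|\x(F)-\x(G)|>x_n$ with $n=\max(F\mathbin{\triangle}G)$. As $\x$ is
increasing, this proves (i) and (ii).
\item If $\x(F)+\x(G)=\x(H)$, the coefficients $1_F+1_G-1_H$ must all vanish.
This proves (iii).\qedhere
\end{steps}
\end{proof}

Let $\x$ have sufficient growth and let $\y\sqsubseteq\x$.\note{Blocks} We call
the finite nonempty sets $\supp(y_j)$ the \emph{blocks} of $\y$; supports always
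refer to $\x$. The blocks are pairwise disjoint by (iii). So for finite
$F\subseteq\omega$,
\begin{equation}\label{eq:blocks}
\x(F)\in FS^0(\y)\iff F\text{ is a (possibly empty) union of blocks of }\y.
\end{equation}

\section{Limit supports and trivial sums}\label{sec:main}

\begin{Theorem}[Trivial sums]\label{thm:main}
Let $p$ be strongly summable and let $q,r\in\beta\N$ be nonprincipal with
$q+r=p$. Then $q=-k+p$ and $r=k+p$ for some $k\in\Z$.
\end{Theorem}

This describes all solutions of $q+r=p$ in $\beta\N$: if one summand is a
principal ultrafilter $n$, the definition of addition shows that the other is
$-n+p$. The example $p=1+(-1+p)$ shows that principal summands must be set aside
in the conclusion ``$q,r\in\Z+p$''. In \cite{Kra10} this proviso is tacit.

The main theorem of \cite[Section~4]{Kra10} is a special case. There one fixes a
divisible sequence $1=a_0\mid a_1\mid a_2\mid\cdots$ as a mixed radix base, and
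$p$ is said to have \emph{disjoint $\alpha$-support} if it contains some
$FS(\x)$ of sufficient growth such that no two $x_i$ have a nonzero digit in the
same place.

\begin{Corollary}[Krautzberger]
A strongly summable ultrafilter $p$ with disjoint $\alpha$-support has only
trivial sums: if $q+r=p$ with $q,r\in\beta\N$ nonprincipal, then $q,r\in\Z+p$.
\end{Corollary}

For the proof of Theorem~\ref{thm:main}, fix $p=q+r$ as in its statement. By
Lemma~\ref{lem:growth}, fix $\x$ with sufficient growth and $FS(\x)\in p$. Put
$Q:=FS(\x)^{-r}$, which is a member of $q$.

\begin{Definition}
The \emph{limit support}\note{Limit support} of $a\in Q$ is the set
\[
L_a:=\{i\in\omega\mid i\in\supp(a+z)\text{ for $r$-almost all }z\}.
\]
\end{Definition}

This makes sense because $a+z\in FS(\x)$ for $r$-almost all $z$. Taking the limit
of digits along a summand is not a new device. It is applied to a divisible base
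in \cite{Kra10}, following \cite{HS95}, and I recall similar sets of indices
from \cite{HPS98}.

\begin{Lemma}\label{lem:limit}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For $a,b\in Q$ the set $L_a\mathbin{\triangle}L_b$ is finite, and
\begin{equation}\label{eq:diff}
b-a=\x(L_b\setminus L_a)-\x(L_a\setminus L_b).
\end{equation}
\item If $\y\sqsubseteq\x$ and $a\in FS(\y)^{-r}$, then $L_a$ is a union of
blocks of $\y$.
\end{enumerate}
\end{Lemma}

\begin{proof}\leavevmode
\begin{steps}
\item For (i), let $F$ be the finite set $\{i\mid x_i<2|b-a|\}$.
\begin{steps}
\item By Lemma~\ref{lem:supp}(ii), $\supp(a+z)$ and $\supp(b+z)$ agree outside
$F$ whenever both are defined. Hence $L_a$ and $L_b$ agree outside $F$.
\item Since $F$ is finite, $r$-almost all $z$ satisfy both
$\supp(a+z)\cap F=L_a\cap F$ and $\supp(b+z)\cap F=L_b\cap F$.
\item Any such $z$ gives $b-a=(b+z)-(a+z)=\x(L_b\cap F)-\x(L_a\cap F)$.
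Cancelling common terms yields \eqref{eq:diff}.
\end{steps}
\item For (ii), let $i\in L_a$. For $r$-almost all $z$, the set $\supp(a+z)$
contains $i$ and is a union of blocks. So $i$ lies in a unique block, and this
block is included in $L_a$.\qedhere
\end{steps}
\end{proof}

We can now prove the theorem.

\begin{summary}
If the limit supports were infinite, one of them would include almost every
block of a suitable condensation. By \eqref{eq:diff}, $q$ would then contain a
bounded set. So they are finite, and splitting $\supp(a+z)$ into $L_a$ and the
remainder identifies both summands.
\end{summary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode
\begin{steps}
\item\label{step:finite} All limit supports are finite.
\begin{steps}
\item Suppose that $L$ is an infinite limit support, and let
\[
B:=\{u\in FS(\x)\mid\supp(u)\cap L\neq\emptyset\}.
\]
\item For every $b\in Q$, the set $L_b$ meets $L$ by Lemma~\ref{lem:limit}(i),
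so $b\in B^{-r}$. Thus $B\in q+r=p$.
\item Choose $FS(\y)\in p$ with $FS(\y)\subseteq B$. Then $FS(\y)^{-r}\in q$;
fix an element $a$ of this set.
\item The blocks of $\y$ are disjoint, each of them meets $L$, and
$L\setminus L_a$ is finite. So all but finitely many blocks meet $L_a$, and
these are included in $L_a$ by Lemma~\ref{lem:limit}(ii). Let $E$ be the union
of the remaining blocks, a finite set.
\item For every $b\in FS(\y)^{-r}$, Lemma~\ref{lem:limit}(ii) gives
$L_b\setminus L_a\subseteq E$. Hence $b\leq a+\x(E)$ by \eqref{eq:diff}.
\item So\note{Positivity} $q$ contains a bounded subset of $\N$. This is
impossible, as $q$ is nonprincipal.
\end{steps}

\item Now \eqref{eq:diff} reads $b-a=\x(L_b)-\x(L_a)$. Therefore the integer
\[
k:=\x(L_a)-a
\]
does not depend on $a\in Q$.

\item If $\y\sqsubseteq\x$ and $FS(\y)\in p$, then $FS(\y)$ belongs to both
$k+q$ and $-k+r$.
\begin{steps}
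\item Each $a\in FS(\y)^{-r}$ satisfies $k+a=\x(L_a)\in FS^0(\y)$, by
Lemma~\ref{lem:limit}(ii) and \eqref{eq:blocks}. Since $FS(\y)^{-r}\in q$, we get
$FS^0(\y)\in k+q$.
\item Fix one such $a$. For $r$-almost all $z$, the set $\supp(a+z)$ is a union
of blocks and includes the finite set $L_a$. Removing $L_a$ leaves a union of
blocks, so
\[
-k+z=(a+z)-\x(L_a)=\x\bigl(\supp(a+z)\setminus L_a\bigr)\in FS^0(\y).
\]
Hence $FS^0(\y)\in -k+r$.
\item Both translates are nonprincipal, so the element $0$ can be discarded.
\end{steps}

\item These sets $FS(\y)$ form a base of $p$, by strong summability applied to
$A\cap FS(\x)$ for $A\in p$. Hence $k+q=p=-k+r$.\qedhere
\end{steps}
\end{proof}

\section{Summands in \texorpdfstring{$\beta\Z$}{beta Z}}\label{sec:Z}

The proof of the main result is complete. It used the positivity of the summands
only in the last line of Step~\ref{step:finite}. For comparison with
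\cite{HSS12}, we show how a parity argument can replace that step when negative
summands are allowed. The colouring below is the one from
\cite[Section~3]{Kra10}; see also \cite[Section~2]{HSS12}.

\begin{Proposition}
Theorem~\ref{thm:main} remains true for nonprincipal $q,r\in\beta\Z$.
\end{Proposition}

\begin{summary}
An infinite path that starts in a finite set crosses the boundary of that set an
odd number of times. A homogeneous condensation forces this number to be even.
\end{summary}

\begin{proof}\leavevmode
\begin{steps}
\item Let $a$ and $z$ range over $\Z$ in the definition of $A^{-r}$. Only
Step~\ref{step:finite} needs a new proof, so suppose that
$L=\{l_0<l_1<\cdots\}$ is an infinite limit support.
\item Call the pairs $\{l_n,l_{n+1}\}$ \emph{edges}, and let $e(s)$ be the number
of edges included in a finite set $s$. Disjoint finite sets $s,t$ are joined by
exactly $e(s\cup t)-e(s)-e(t)$ edges.
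\item Choose $\y\sqsubseteq\x$ with $FS(\y)\in p$ such that $e(\supp(u))$ has
the same parity for all $u\in FS(\y)$. A block meets only finitely many edges,
so some two blocks are joined by none. Hence this parity is even.
\item\label{step:even} Consequently, any two disjoint finite unions of blocks
are joined by an even number of edges.
\item Pick $a\in FS(\y)^{-r}$. By Lemma~\ref{lem:limit}, $L_a$ is a union of
blocks and there is $N$ with $l_n\in L_a$ for all $n\geq N$. Let $s$ be the union
of the blocks that meet $\{l_0,\dots,l_N\}$.
\item The edges joining $s$ to the other blocks are precisely the edges
$\{l_n,l_{n+1}\}$ with $n\geq N$ and exactly one endpoint in $s$. Their number is
odd, because $l_N\in s$ and $s$ is finite. This contradicts
Step~\ref{step:even}.\qedhere
\end{steps}
\end{proof}

\end{document}
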